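\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\tG}{\widetilde G}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Alt}{{\textstyle\bigwedge^2}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Fix}{Fix}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
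\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title[Integral conjugacy classes]{Twisted conjugacy classes, Coxeter elements, and D-branes in arbitrary compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the integral twisted conjugacy classes of every compact connected Lie group, for every automorphism and at every level. The criterion found by Mohrdieck and Wendt for simply connected simple groups remains valid for all ordinary conjugacy classes and for all simple groups, but fails in general. The missing obstruction is computed by a twisted Coxeter element. At positive level, the irreducible D-branes on twisted conjugacy classes correspond to the irreducible positive energy representations of a disconnected twisted loop group. For semisimple groups, their number is the twisted trace of the modular invariant.
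\end{abstract}

\maketitle

\section{Introduction}
An automorphism $\tau$ of a Lie group $G$ defines an action $h\cdot g=hg\tau(h)^{-1}$, whose orbits are called $\tau$-twisted conjugacy classes. Ordinary conjugacy classes are the case $\tau=id$. Suppose that $G$ is compact and connected. A symmetric bilinear form $\la~,~\ra$ on its Lie algebra which is invariant under $G$ and $\tau$ is called a level. It determines a Cartan 3-form $\eta$ on $G$ and a primitive $\varpi$ of $\eta$ on each twisted conjugacy class $\cC$. The class is called integral if
\begin{equation}\label{cond}
 \int_N\eta-\int_\Sigma\varpi\in\Z
\end{equation}
for all 3-chains $N$ in $G$ and 2-cycles $\Sigma$ in $\cC$ with $\partial N=\Sigma$. This is the condition for $\cC$ to support a D-brane of rank one in a Wess-Zumino-Witten model on $G$ (\cite{AS}, \cite{G}).

For $G$ simple and simply connected, Mohrdieck and Wendt \cite{MW} proved that $\cC$ is integral exactly when
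\begin{itemize}
\item[(A)] $\eta$ is integral on $G$, and
\item[(B)] the corresponding coadjoint orbit of the twisted loop group is integral.
\end{itemize}
At positive level, the integral classes therefore label the irreducible highest weight representations of an affine Lie algebra.

For simple groups which are not simply connected, the untwisted case is well understood. The gerbes with curvature $\eta$ are described in \cite{FGK}, \cite{GR2}, \cite{GW}. The branes on ordinary conjugacy classes were classified by Gaw\c{e}dzki and Reis \cite{GR1} for quotients of $SU(n)$, and by Gaw\c{e}dzki \cite{G}, type by type, for all simple groups. Toledano Laredo \cite{TL} classified the representations of the corresponding loop groups. Related integrality questions for moduli spaces are treated in \cite{Kr}, \cite{Me2}. Branes for non-simply connected groups, including twisted ones, have also been studied by conformal field theory and by $K$-theory (\cite{FHSSW}, \cite{GG}, \cite{EG}). The theorem of Freed, Hopkins and Teleman \cite{FHT} covers twisted loop groups of all compact groups, but it concerns equivariant twistings at a shifted level, whereas (\ref{cond}) involves no equivariance.

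Our goal is to decide (\ref{cond}) with no hypothesis on $G$, $\tau$ or the level, and to extend the correspondence with representations. View $\Gamma=\pi_1(G)$ as a central subgroup of the universal cover. The fundamental group of $\cC$ is a subgroup $\Gamma_\cC\subset\Gamma$. Let $c$ be a twisted Coxeter element for $\tau$, acting on a Cartan subalgebra. We prove in Theorem \ref{main} that \emph{$\cC$ is integral if and only if {\rm (B)} holds and there is a bi-additive map $\eps:\Gamma\times\Gamma\to\R/\Z$ with}
\begin{align}
 \eps(\exp p,\exp p)&=\tfrac12\la p,p\ra &&\text{whenever }\exp p\in\Gamma,\label{adm}\\
 \eps(\exp p,\exp p')&=\la p,(1-c)^{-1}p'\ra &&\text{whenever }\exp p,\exp p'\in\Gamma_\cC.\label{wall}
\end{align}
The solutions of (\ref{adm}) classify the gerbes with curvature $\eta$, so that (\ref{adm}) is solvable exactly when (A) holds. The difference of the two sides of (\ref{wall}) is the obstruction for a given gerbe. The proof of this theorem does not go through the list of simple groups. We learned the use of Coxeter elements and of Kostant's torus in apposition \cite{Ko} for such computations from Meinrenken's work \cite{Me2} on moduli spaces.

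The contents are as follows. In section \ref{conj} we choose a base point for twisted conjugation. Sections \ref{space} and \ref{stab} describe the classes and their stabilizers from this base point. Section \ref{int} contains the criterion above. There we also show that (A) and (B) suffice if $G$ is simple, and for every $G$ if $\tau$ is inner (Theorem \ref{valid}). They do not suffice in general: Example \ref{counter} is a class $\R P^5\times\R P^5$ in a quotient of $SU(4)\times SU(4)$ which satisfies both and is not integral.

Finally, in section \ref{loop} we assume that the level is positive definite and allow branes of any rank. Gerbes then correspond to central extensions of a twisted loop group with group of components $\Gamma$, and irreducible branes correspond to its irreducible positive energy representations (Theorem \ref{reps}). For semisimple $G$ we show that their number is $\sum_\mu M_{\mu,\tau\mu}$, where $M$ is the Kreuzer-Schellekens modular invariant of $\eps$ (Theorem \ref{count}). This is the number predicted by conformal field theory.

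\section{Twisted conjugation}\label{conj}
Let $G$ be a compact connected Lie group with Lie algebra $\g$. We write $G=\tG/\Gamma$ with $\tG=V\times K$, where $V$ is a vector group and $K$ is compact and simply connected, with Lie algebra $\fk$. The center of $\tG$ is denoted by $Z$. The map $\exp$ takes values in $\tG$, and we use the same symbol for its image in $G$. We set $\ee(x)=e^{2\pi ix}$. Roots are real, so that $\exp Y$ acts on a root space by $\ee(\alpha(Y))$, and the kernel of $\exp$ on a Cartan subalgebra is the coroot lattice.

Fix a level $\la~,~\ra$. No definiteness is assumed before section \ref{loop}. On each simple ideal, the level is $k$ times the form for which short coroots have square length $2$. We speak of an \emph{integer level} if all these numbers $k$ are integers. In that case
$$
 q(\exp p)=\tfrac12\la p,p\ra,\qquad \beta(\exp p,\exp p')=\la p,p'\ra,
$$
with $p,p'$ in a Cartan subalgebra, are well defined $\R/\Z$-valued functions on $Z$ and $Z\times Z$.

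Let $\tau$ be an automorphism of $\tG$ which preserves the level. It need not preserve $\Gamma$. The twisted conjugacy classes of $G$ are the orbits of $\tG$, with their manifold structure as homogeneous spaces. Right translation by $n^{-1}$ carries the $\tau$-twisted classes to the $(\Ad_n\circ\tau)$-twisted ones, and we shall see that it preserves all the structures of interest. Thus we may change $\tau$ by inner automorphisms.

We use the following standard facts (\cite{dS}, \cite{St}, \cite[IV.4]{BtD}). For an automorphism $\rho$ of $K$, the fixed point group $K^\rho$ is connected, and its rank depends only on the outer class of $\rho$. The centralizer of a maximal torus of $K^\rho$ is a maximal torus of $K$, and $\rho$ preserves a basis of its root system.

So let $\tau$ preserve a Cartan subalgebra $\fu\subset\g$ and a basis $\Pi$ of the roots, and put $U=\exp\fu$. Choose representatives $\alpha_1,\dots,\alpha_r$ for the $\tau$-orbits in $\Pi$, with reflections $s_1,\dots,s_r$. The transformation
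$$
 c=s_1\cdots s_r\tau
$$
of $\fu$ is a \emph{twisted Coxeter element} \cite{Sp}. Choose a lift $n\in K$ of $s_1\cdots s_r$, and set $\sigma=\Ad_n\circ\tau$. From now on, all classes are $\sigma$-twisted. Note that $\sigma=\tau$ on $Z$. The next lemma is essentially contained in \cite{Ko}, \cite{Sp}.

\begin{Lemma}\label{cox}
The map $1-c$ is invertible on $\fu\cap\fk$. The group $S=K^\sigma$ is a torus, and $U^\sigma=Z^\tau$.
\end{Lemma}
\begin{proof}
Let $x\in\fu\cap\fk$ be fixed by $c$. Then $\tau x-x=s_r\cdots s_1x-x$ is a linear combination of $\alpha_1^\vee,\dots,\alpha_r^\vee$. Pairing it with the $\tau$-orbit sums of fundamental weights shows that it is zero. Hence $\tau x=x$ and $\alpha_i(x)=0$ for all $i$, so that $x=0$.

It follows that each $c$-orbit of roots has sum zero, and so contains a positive root which $c$ makes negative. There are only $r$ such roots. Each orbit contributes at most one line to the $\sigma$-fixed part of the complexification of $\fk$, and $\fu$ contributes nothing. Thus $\dim K^\sigma\le r$. Since $K^\sigma$ is connected of rank $r$, it is a torus, and every orbit does contribute a line. An element of $U^\sigma$ acts trivially on these lines, so it lies in the kernel of every root.
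\end{proof}

\section{The space of conjugacy classes}\label{space}
Let $\fs$ be the Lie algebra of $S$, and put $\sigma_\xi=\Ad_{\exp\xi}\circ\sigma$ for $\xi\in\fs$. The centralizer $T$ of $S$ in $K$ is a maximal torus, with Lie algebra $\ft$, Weyl group $W$ and coroot lattice $L$. We have $\fs=\ft^\sigma$, and $S$ is a maximal torus of each group $K^{\sigma_\xi}$.

An \emph{affine root} is a function $a=\alpha+m$ on $\fs$, where $\alpha$ is a non-zero weight of $S$ in the complexification of $\fk$, and $\ee(m)$ is an eigenvalue of $\sigma$ on the weight space. The roots of $K^{\sigma_\xi}$ are the linear parts of the affine roots vanishing at $\xi$. By Lemma \ref{cox}, the origin lies in the interior of an alcove cut out by the affine roots. Let $\fa$ be this closed alcove. Every twisted conjugacy class of $K$ contains $\exp\xi$ for exactly one $\xi\in\fa$ (\cite[section 3]{MW}, \cite{Me1}). The classes of $V$ are the cosets of $(1-\tau)V$. So a class $\cC\subset G$ is the image of the class $\widetilde\cC\subset\tG$ of an element $v\exp\xi$, with $v\in V$ and $\xi\in\fa$. We call $\xi$ a \emph{parameter} of $\cC$.

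Given an affine root $a=\alpha+m$, choose a zero $\xi_a$ of $a$, let $\alpha^\vee\in\fs$ be the coroot of $\alpha$ in $K^{\sigma_{\xi_a}}$, and put
$$
 a^\vee(\xi)=\la\xi-\xi_a,\alpha^\vee\ra=\tfrac12\la\alpha^\vee,\alpha^\vee\ra\,a(\xi).
$$
We call $\xi$ a \emph{weight} if $a^\vee(\xi)\in\Z$ for all $a$, and write $\cP$ for the set of weights in $\fa$. The $a^\vee(\xi)$ are the pairings of a point of the coadjoint orbit with the affine coroots. Thus (B) is the condition $\xi\in\cP$, and we shall use it in this form.

\begin{Example}
For $K=SU(2)$ at level $k>0$ we have $\fa=\{x\alpha^\vee~|~|x|\le\frac14\}$. For integer $k$, the weights in $\fa$ are given by $x=\frac j{2k}-\frac14$ with $j=0,\dots,k$.
\end{Example}

\begin{Lemma}\label{special}
There is a point $\xi_0\in\fs$ such that $L^\sigma$ has a basis consisting of coroots of $K^{\sigma_{\xi_0}}$, and such that the Weyl group of $K^{\sigma_{\xi_0}}$ is $W^\sigma$.
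\end{Lemma}
\begin{proof}
For a $\sigma$-orbit $O$ of simple roots of $T$, let $p_O$ be the sum of its coroots. The $p_O$ form a basis of $L^\sigma$. The diagram of $O$ is a union of copies of $A_1$ or of $A_2$. Let $O'$ be the set of highest roots of its components. This is an orbit of strongly orthogonal roots whose coroots again have sum $p_O$. The restrictions to $\fs$ of the different orbits $O'$ are linearly independent. So we can choose $\xi_0$ such that, for every $O$, the $|O'|$-th power of $\sigma_{\xi_0}$ is trivial on the root spaces of $O'$. Then $\sigma_{\xi_0}$ fixes a diagonal $SU(2)$ in the product of the root subgroups of $O'$. Its coroot is $p_O$, and its reflection is the longest element of the Weyl group of $O$. These elements generate $W^\sigma$.
\end{proof}

Let $\pr:\ft\to\fs$ be the projection along $(1-\sigma)\ft$. With $\xi_0$ as origin, the description of the classes in \cite[section 3]{MW} reads as follows. The elements $\exp(\xi_0+y)$ and $\exp(\xi_0+y')$ are twisted conjugate in $K$ exactly when
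\begin{equation}\label{orbits}
 y'\in W^\sigma y+\pr(L).
\end{equation}
Multiplication by a central element $\exp p$, $p\in\ft$, acts on the classes by $y\mapsto y+\pr(p)$.

\section{Stabilizers}\label{stab}
Let $\cC$ and $\widetilde\cC$ be the classes of $g=v\exp\xi$ with $\xi\in\fa$, and put
$$
 Z_\xi=\{z\in Z~|~z\widetilde\cC=\widetilde\cC\},\qquad\Gamma_\cC=\Gamma\cap Z_\xi.
$$
The stabilizer of $g\in G$ consists of the $h\in\tG$ with $h\sigma_\xi(h)^{-1}\in\Gamma$. It maps onto $\Gamma_\cC$, with connected kernel $V^\tau\times K^{\sigma_\xi}$. Since $\tG$ is 2-connected, we get $\pi_1(\cC)=\Gamma_\cC$ and $\pi_2(\cC)=\pi_1(K^{\sigma_\xi})$. By Hopf's theorem, the sequence
\begin{equation}\label{hopf}
 \pi_2(\cC)\to H_2(\cC)\to\Alt\Gamma_\cC\to0
\end{equation}
is exact. The advantage of our base point is that the components of all the stabilizers are represented in the single abelian group $U$.

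\begin{Lemma}\label{comp}
If $h\in U$ and $z=h\sigma(h)^{-1}$ is central, then $\Ad_h$ preserves $\fa$ and $\cP$, and
\begin{equation}\label{act}
 h\exp(\xi)\sigma(h)^{-1}=z\exp(\Ad_h\xi).
\end{equation}
Such a $z$ lies in $Z_\xi$ if and only if $\Ad_h\xi=\xi$. Every element of $Z_\xi$ is of this form.
\end{Lemma}
\begin{proof}
The automorphism $\Ad_h$ commutes with $\sigma$. So it acts linearly on $\fs$ and permutes the affine roots, and hence preserves $\fa$ and $\cP$. Formula (\ref{act}) is immediate, and the second assertion follows because $\fa$ parametrizes the classes of $K$. The $V$-component of an element of $Z_\xi$ lies in $(1-\tau)V$, so the last assertion follows from Lemma \ref{cox}.
\end{proof}

In particular, $\exp p\in Z_\xi$ with $p\in\fu$ implies $p\in(1-c)\fu$. On the space $(1-c)\fu$, we define the \emph{Wall form} \cite{Wa} of $c$ by
$$
 F(p,p')=\la p,X'\ra,\qquad\text{where }(1-c)X'=p'.
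$$
It does not depend on $X'$, since the image and the kernel of $1-c$ are orthogonal. Because $c$ is an isometry, $F(p,p)=\frac12\la p,p\ra$.

\begin{Example}\label{spin}
Let $K=Spin(4n)$, $n\ge2$, at level $k$, and let $\tau=id$. In the usual coordinates, $\la e_i,e_j\ra=k\delta_{ij}$. The center is generated by $z_v=\exp e_{2n}$ and $z_s=\exp p_s$ with $p_s=\frac12\sum e_i$. The element $c=s_1\cdots s_{2n}$ sends $e_{2n}$ to $-e_{2n}$, so $F(p_s,e_{2n})=k/4$. The same value is obtained for the cyclic shift of $Spin(4n)^m$, if the $\alpha_i$ and the two vectors are taken in the first factor. Indeed, $1-c$ then maps $\frac12(e_{2n},\dots,e_{2n})$ to $(e_{2n},0,\dots,0)$.
\end{Example}

\section{Integral conjugacy classes}\label{int}
\subsection{The integrality condition}
Let $\theta$ be the left Maurer-Cartan form, and put $\eta=\frac1{12}\la\theta,[\theta,\theta]\ra$. For maps $f,f'$ into $G$, we have $(f^{-1})^*\eta=-f^*\eta$ and the Polyakov-Wiegmann formula
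\begin{equation}\label{pw}
 (ff')^*\eta=f^*\eta+f'^*\eta-\tfrac12\,d\la f^{-1}df\wedge df'f'^{-1}\ra.
\end{equation}
Let $\pi_g:\tG\to\cC$ be the orbit map $h\mapsto hg\sigma(h)^{-1}$. The form $\varpi$ is defined by
$$
 \pi_g^*\varpi=\tfrac12\la\theta\wedge\Ad_g\sigma(\theta)\ra .
$$
It does not depend on $g\in\cC$, and (\ref{pw}) gives $d\varpi=\eta|_\cC$. Up to normalization, these are the forms of \cite{AMM}, \cite{MW}. They are preserved by the translations of section \ref{conj}, and by translations by $V$.

\begin{Definition}
A \emph{gerbe} is a homomorphism $\hol$ from the smooth 2-cycles in $G$ to $\R/\Z$ with $\hol(\partial N)=\int_N\eta$ for all 3-chains $N$. Its \emph{obstruction} on $\cC$ is the homomorphism
$$
 o:H_2(\cC)\to\R/\Z,\qquad o(\Sigma)=\hol(\Sigma)-\int_\Sigma\varpi.
$$
\end{Definition}
Here we have identified an isomorphism class of bundle gerbes with connection and curvature $\eta$ with its holonomy, as in \cite{GW}. Gerbes exist exactly when (A) holds.

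The class $\cC$ is integral if and only if $o=0$ for some gerbe. Indeed, (\ref{cond}) says that $\partial N+\Sigma\mapsto\int_N\eta+\int_\Sigma\varpi$ is a well defined homomorphism from a subgroup of the 2-cycles to $\R/\Z$. Such a homomorphism extends to all 2-cycles because $\R/\Z$ is divisible.

Every gerbe is invariant under right translations. To see this, let $f$ be a closed surface in $G$ and $g_u$ a path. By (\ref{pw}) and Stokes' theorem, the integral of $\eta$ over $(u,x)\mapsto f(x)g_u$ is zero. So in computing $o$ we may assume that $\cC$ contains $\exp\xi$.

\subsection{Gerbes}
Let $\Lambda=\{p\in\fu~|~\exp p\in\Gamma\}$. A bi-additive map $\eps:\Gamma\times\Gamma\to\R/\Z$ is called \emph{admissible} if it satisfies (\ref{adm}) for all $p\in\Lambda$. Taking $p$ to be a coroot shows that the level must then be an integer level. By decomposing $\Gamma$ into cyclic groups, one sees that at an integer level admissible forms exist exactly when
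\begin{equation}\label{exist}
 nq(z)=0\quad\text{for all }z\in\Gamma\text{ and }n\ge1\text{ with }z^n=1.
\end{equation}
Such forms appear in \cite{KS}, and for simple groups the next statement goes back to \cite{FGK}, \cite{GR2}, \cite{GW}. For $p,p'\in\Lambda$, let $\Sigma_{p,p'}$ be the torus $(s,t)\mapsto\exp(sp+tp')$ in $G$, with $s,t\in[0,1]$.

\begin{Prop}\label{gerbes}
The formula $\eps(\exp p,\exp p')=\hol(\Sigma_{p,p'})+\frac12\la p,p'\ra$ defines a bijection between gerbes and admissible forms.
\end{Prop}
\begin{proof}
For two loops $\gamma,\gamma'$ in $G$, add $\frac12\int\la\gamma^{-1}d\gamma\wedge d\gamma'\gamma'^{-1}\ra$ to the holonomy of the torus $\gamma(s)\gamma'(t)$. By (\ref{pw}), the sum is a homotopy invariant of $\gamma$ and $\gamma'$. So $\eps$ is well defined. As $\eta$ vanishes on the maximal torus $\bar U=\fu/\Lambda$, the gerbe restricts to a character of $H_2(\bar U)=\Alt\Lambda$. Hence $\eps$ is admissible. The tori $\Sigma_{p,p'}$ generate $H_2(G)=\Alt\Gamma$, so $\eps$ determines the gerbe.

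Conversely, let $\eps$ be admissible. Then $b(p,p')=\eps(\exp p,\exp p')-\frac12\la p,p'\ra$ is alternating, and so defines a character of $H_2(\bar U)$. It extends to a gerbe provided that $\int_N\eta=b(\partial N)$ for all $N\in H_3(G,\bar U)$. The cells of $G/\bar U$ have even dimension, and the 2-cells correspond to the simple roots $\alpha$. Therefore $H_3(G,\bar U)$ is generated by the solid tori $N(x,t)=D_\alpha(x)\exp(tp)$. Here $p\in\Lambda$, and $D_\alpha$ is a disc in the root subgroup of $\alpha$ which bounds the loop $\exp(s\alpha^\vee)$. We have $\partial N=\Sigma_{\alpha^\vee,p}$, and (\ref{pw}) gives $\int_N\eta=-\frac12\la\alpha^\vee,p\ra=b(\alpha^\vee,p)$.
\end{proof}

\subsection{Spheres and tori}
Fix a gerbe with admissible form $\eps$. In view of (\ref{hopf}), we have to evaluate $o$ on spheres and tori. We do so by moving them to a class where the value is easy to find.

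\begin{Lemma}\label{move}
Let $h:D\to\tG$ be a smooth map from a disc or a square. Let $\xi',\zeta\in\fs$, and put $\Sigma_u=\pi_{\exp(\xi'+u\zeta)}\circ h$. Suppose that for all $u\in[0,1]$ the map $\Sigma_u$ is constant on the boundary of the disc, respectively agrees on opposite sides of the square. Then
$$
 o(\Sigma_1)-o(\Sigma_0)=-\int_{\partial D}\la\zeta,h^{-1}dh\ra .
$$
\end{Lemma}
\begin{proof}
The homotopy is the map $\Psi=h\cdot\exp(u\zeta)\cdot\sigma_{\xi'}(h)^{-1}\cdot\exp\xi'$ on $[0,1]\times D$. Write $\theta=h^{-1}dh$. Applying (\ref{pw}) twice, and using $\sigma_{\xi'}\zeta=\zeta$, we find
$$
 \Psi^*\eta=\tfrac12\,d\la\theta\wedge\sigma_{\xi'+u\zeta}\theta\ra-du\wedge d\la\zeta,\theta\ra .
$$
The integral of the left side is $\hol(\Sigma_1)-\hol(\Sigma_0)$. The first term on the right integrates to $\int_{\Sigma_1}\varpi-\int_{\Sigma_0}\varpi$, and the second to the stated boundary integral.
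\end{proof}

\begin{Prop}\label{spheres}
For a class $\cC$ with parameter $\xi$, the following are equivalent: {\rm (i)} $o$ vanishes on $\pi_2(\cC)$; {\rm (ii)} $\xi$ is a weight; {\rm (iii)} $\la\xi-\xi_0,L^\sigma\ra\subset\Z$.
\end{Prop}
\begin{proof}
The group $\pi_2(\cC)=\pi_1(K^{\sigma_\xi})$ is a quotient of $\pi_1(S)=L^\sigma$. The sphere belonging to $p\in L^\sigma$ is $\pi_{\exp\xi}\circ h$, where $h$ is any disc in $K$ bounding the loop $\exp(sp)$. If $p=\alpha^\vee$ belongs to an affine root $a$, we can choose $h$ inside $K^{\sigma_{\xi_a}}$. Then $\pi_{\exp\xi_a}\circ h$ is constant, and by Lemma \ref{move} the value of $o$ on our sphere is $-a^\vee(\xi)$. So (i) implies (ii). By Lemma \ref{special}, (ii) implies (iii), and (iii) implies (i).
\end{proof}

Taking $G=K$, we see that (ii) and (iii) are equivalent at every integer level.

\begin{Prop}\label{tori}
Let $p,p'\in\fu$ be such that $z=\exp p$ and $z'=\exp p'$ lie in $\Gamma_\cC$. There is a torus $\Sigma$ in $\cC$ which maps to $z\wedge z'$ in {\rm (\ref{hopf})} and satisfies $o(\Sigma)=\eps(z,z')-F(p,p')$.
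\end{Prop}
\begin{proof}
Write $p=(1-c)X$ and $p'=(1-c)X'$, and put $h(s,t)=\exp(sX+tX')$. By Lemma \ref{comp}, $\exp X$ and $\exp X'$ fix $\xi$. By (\ref{act}), they stabilize $\exp(u\xi)\in G$ for every $u$. Hence $\Sigma_u=\pi_{\exp(u\xi)}\circ h$ is a torus for every $u$, and $\Sigma=\Sigma_1$ maps to $z\wedge z'$. The form $h^{-1}dh$ is closed, so Lemma \ref{move} gives $o(\Sigma)=o(\Sigma_0)$. But $\Sigma_0=\Sigma_{p,p'}$. Therefore
\begin{align*}
 o(\Sigma_0)&=\eps(z,z')-\tfrac12\la(1-c)X,(1-c)X'\ra-\tfrac12\bigl(\la X,cX'\ra-\la X',cX\ra\bigr)\\
 &=\eps(z,z')-\la(1-c)X,X'\ra. \qedhere
\end{align*}
\end{proof}

\begin{Lemma}\label{descend}
Let $\xi\in\cP$ at an integer level. Then $\beta(Z_\xi,Z^\tau)=0$, and $F$ induces a bi-additive map $Z_\xi\times Z_\xi\to\R/\Z$ with $F(z,z)=q(z)$.
\end{Lemma}
\begin{proof}
As $(1-\tau)V$ is orthogonal to $V^\tau$, we may assume for the first assertion that $\tG=K$. An element $u\in Z^\tau$ lies in $S$, say $u=\exp Y$ with $Y\in\fs$. Then $\la L,Y\ra\subset\Z$, and $wY-Y\in L^\sigma$ for $w\in W^\sigma$. So on the set of $y\in\fs$ with $\la y,L^\sigma\ra\subset\Z$, the function $\la y,Y\ra$ modulo $\Z$ is constant on the orbits (\ref{orbits}). Multiplication by $z$ changes it by $\beta(z,u)$, which must therefore vanish for $z\in Z_\xi$.

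Now let $\exp p\in Z_\xi$, and let $\ell=(1-c)X$ lie in the coroot lattice of $\fu$. Then $\exp X\in Z^\tau$ by Lemma \ref{cox}. Hence $F(p,\ell)=\la p,X\ra$ is an integer, and so is $F(\ell,p)=\la\ell,p\ra-F(p,\ell)$.
\end{proof}

\subsection{Integral conjugacy classes}
Combining (\ref{hopf}) with Propositions \ref{gerbes}, \ref{spheres} and \ref{tori}, we obtain our main result.

\begin{Theorem}\label{main}
Let $G$ be any compact connected Lie group, and let $\cC$ be a twisted conjugacy class with parameter $\xi$, at any level.
\begin{enumerate}
\item The obstruction of the gerbe with admissible form $\eps$ vanishes on $\pi_2(\cC)$ if and only if $\xi\in\cP$. In that case it is the alternating form $\eps-F$ on $\Gamma_\cC$.
\item The class $\cC$ is integral if and only if the level is an integer level, $\xi\in\cP$, and the form $F$ on $\Gamma_\cC$ extends to an admissible form on $\Gamma$.
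\end{enumerate}
\end{Theorem}

\begin{Remark}
This also decides integrality for a conjugacy class in a disconnected compact group with identity component $G$. Such a class meets a component $Gx$ in finitely many translates $\cC_jx$ of $\Ad_x$-twisted classes. It is integral exactly when, for each component, a single gerbe has zero obstruction on all the $\cC_j$. That is, their parameters are weights, and a single admissible form restricts to $F$ on every $\Gamma_{\cC_j}$.
\end{Remark}

We now compare Theorem \ref{main} with the criterion of \cite{MW}.

\begin{Theorem}\label{valid}
Conditions {\rm (A)} and {\rm (B)} are equivalent to the integrality of $\cC$ in each of the following cases:
\begin{enumerate}
\item the map $\Alt\Gamma_\cC\to\Alt\Gamma$ is injective, as it is when $G$ is simple or $\Gamma$ is torsion free;
\item $\tau$ is inner, and $G$ is arbitrary.
\end{enumerate}
\end{Theorem}

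Both conditions are necessary by Theorem \ref{main}. In case (1), choose an admissible $\eps$, extend the alternating form $\eps-F$ from $\Gamma_\cC$ to $\Gamma$, and subtract it from $\eps$. This case includes simple groups, for which $\Gamma$ is cyclic or $\Z_2\times\Z_2$. The proof of case (2) is given in section \ref{inner}.

\begin{Example}\label{counter}
Let $K=SU(4)\times SU(4)$ at level one on each factor, and let $\tau$ be complex conjugation. Let $\Gamma\cong\Z_4\times\Z_2$ be generated by $z_1=(i,i)$ and $z_2=(-1,1)$. It is preserved by $\tau$. We have $q(z_1)=\frac34$ and $q(z_2)=\frac12$, so admissible forms exist and (A) holds.

The pairs of skew-symmetric matrices in $SU(4)$ with Pfaffian one form a $\tau$-twisted class $\widetilde\cC\cong S^5\times S^5$. Its image is $\cC\cong\R P^5\times\R P^5$, with $\Gamma_\cC=\{\pm1\}^2$. As $\pi_2(\cC)=0$, Proposition \ref{spheres} shows that (B) holds. The form $F$ is a sum over the two factors, so
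$$
 F(z_1^2,z_2)=F\bigl((-1,-1),(-1,1)\bigr)=q(z_2)=\tfrac12 .
$$
On the other hand, every bi-additive form on $\Gamma$ satisfies $\eps(z_1^2,z_2)=\eps(z_1,z_2^2)=0$. Thus $\cC$ is not integral. Since $\{\pm1\}^2=(1-\tau)Z$ lies in the fundamental group of every class, no $\tau$-twisted class of $K/\Gamma$ is integral at this level.
\end{Example}

\subsection{Proof of Theorem \ref{valid} for inner automorphisms}\label{inner}
Let $\tau=id$, and assume (A) and (B). The group $Z_\xi$ is a product over the simple factors, and $\beta(Z_\xi,Z)=0$ by Lemma \ref{descend}.

We claim that there are a bi-additive form $\eps_0$ on $Z$ which equals $F$ on $Z_\xi$, and finitely many homomorphisms $y_s:Z\to\Z/2^s\Z$, $s\ge1$, which vanish on $Z_\xi$, such that
\begin{equation}\label{normal}
 q(z)=\eps_0(z,z)+\sum_s\frac{y_s(z)^2}{2^{s+1}}.
\end{equation}
Since $((y+y')^2-y^2-y'^2)/2^{s+1}=yy'/2^s$ is bi-additive, we may treat the factors of $\tG$ separately. On $V$, take $\eps_0=\frac12\la~,~\ra$.

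Suppose that a simple factor has cyclic center of order $n$, with generator $z_0$. Then $2nq(z_0)=n^2q(z_0)=0$. If $nq(z_0)=0$, put $\eps_0(z_0,z_0)=q(z_0)$. Otherwise $n$ is even, and $\beta(z_0^{n/2},z_0)=nq(z_0)\ne0$ shows that $Z_\xi$ has odd order. Let $2^s$ be the largest power of $2$ dividing $n$, and put $y_s(z_0)=1$ and $\eps_0(z_0,z_0)=q(z_0)-2^{-s-1}$. In both cases $\eps_0=F$ on $Z_\xi$, because a bi-additive form on a cyclic group is determined by its diagonal.

The remaining factors are the groups $Spin(4n)$. At even level, $2q=0$ on the center, so $q$ is the diagonal of a bi-additive form. We take this form to be $F$ if $Z_\xi$ is the whole center. Otherwise $Z_\xi$ is cyclic and any choice will do. At odd level, $\beta$ is non-degenerate on the center, so $Z_\xi$ is trivial. The function $2q(z)=\beta(z,z)$ is additive, say $2q=y_1/2$. Then $q-y_1^2/4$ is killed by $2$, and hence is the diagonal of a bi-additive form. This proves the claim.

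Fix $s$, and let $z\in\Gamma$ satisfy $z^{2^s}=1$. Multiply (\ref{normal}) by $2^s$. The left side vanishes by (\ref{exist}), and all terms on the right vanish except $y_s(z)^2/2$. So $y_s(z)$ is even. Now decompose $\Gamma$ into cyclic groups of infinite or prime power order. A generator on which $y_s$ is odd has infinite order or order divisible by $2^{s+1}$. Hence there is a homomorphism $x:\Gamma\to\Z/2^{s+1}\Z$ with $x\equiv y_s$ modulo $2$. Write $y_s=x+2w$ modulo $2^s$, with a homomorphism $w:\Gamma\to\Z/2^{s-1}\Z$, and put
$$
 \eps_s(z,z')=\frac{x(z)x(z')}{2^{s+1}}+\frac{(x(z)+w(z))\,w(z')}{2^{s-1}} .
$$
The diagonal of $\eps_s$ is $y_s^2/2^{s+1}$. On $\Gamma_\cC$ we have $y_s=0$, so there $\eps_s$ factors through the cyclic group $x(\Gamma_\cC)$ and has zero diagonal. Thus it vanishes on $\Gamma_\cC$. The form $\eps_0+\sum_s\eps_s$ is therefore admissible and extends $F$. \qed

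\section{Branes and loop groups}\label{loop}
In this section the level is a positive definite integer level. Then $V=V^\tau\oplus(1-\tau)V$, and the classes of $\tG$ are parametrized by $V^\tau\times\fa$.

\subsection{Branes}
Fix a gerbe with admissible form $\eps$. As in \cite{G}, a \emph{brane} of rank $n$ on $\cC$ is a Hermitian module of rank $n$ over the restricted gerbe, with a connection whose curvature is the scalar form $\varpi$. Concretely, represent $o\in H^2(\cC,\R/\Z)$ by a locally constant $U(1)$-valued \v{C}ech cocycle $u_{ijl}$. A brane is then an equivalence class of locally constant $U(n)$-valued functions $g_{ij}$ with $g_{ij}g_{jl}=u_{ijl}g_{il}$. Branes of rank one exist exactly when $o=0$.

The $g_{ij}$ define a flat $PU(n)$-bundle, and $o$ is pulled back from the multiplier of its monodromy. So branes can only exist if $o$ vanishes on $\pi_2(\cC)$. In that case $o$ does come from a multiplier on $\pi_1(\cC)$, and passing to the universal cover identifies branes with projective representations having this multiplier. By Theorem \ref{main}, the branes on a class with parameter in $\cP$ are thus the finite dimensional unitary projective representations of $\Gamma_\cC$ with commutator $\ee(F-\eps)$. (With the opposite sign convention, one passes to the dual representations.)

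Let $R\subset\Gamma_\cC$ be the radical of $F-\eps$. By the representation theory of Heisenberg groups, branes exist exactly when $R$ has finite index. The irreducible ones then have rank $[\Gamma_\cC:R]^{1/2}$, and they form a torsor under the character group of $R$.

\begin{Example}
Let $G=Spin(4n)/Z$ and $\tau=id$, and let $\cC$ have $\Gamma_\cC=Z$ and parameter in $\cP$. There are two admissible forms, and one of them is $F$. It gives four branes of rank one, and the other gives a single irreducible brane of rank two. This recovers the non-abelian branes of \cite{G}. In Example \ref{counter}, each of the two gerbes gives a single irreducible brane on $\cC$, of rank two.
\end{Example}

\subsection{Central extensions}
Consider the group
$$
 \cL=\{\gamma\in C^\infty(\R,\tG)~|~\gamma(t+1)=z_\gamma\,\sigma(\gamma(t))\text{ for some }z_\gamma\in\Gamma\}.
$$
The kernel $\cL_0$ of $\gamma\mapsto z_\gamma$ is the twisted loop group of $\tG$. It is connected and simply connected. Let $\widehat\cL_0$ be its central extension by $U(1)\cong\R/\Z$ with cocycle $\int_0^1\la X',Y\ra\,dt$. The group $\cL$ acts on the Lie algebra of $\widehat\cL_0$ by
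\begin{equation}\label{ad}
 \gamma\cdot(X,x)=\Bigl(\gamma X\gamma^{-1},\,x+\int_0^1\la\gamma^{-1}\gamma',X\ra\,dt\Bigr),
\end{equation}
and this action integrates uniquely to $\widehat\cL_0$ (\cite[chapter 4]{PS}, \cite[section 3.1]{TL}). By an \emph{extension of $\cL$} we mean a central extension $\widehat\cL$ by $U(1)$ with identity component $\widehat\cL_0$, in which conjugation induces this action. Isomorphisms are required to be the identity on $\widehat\cL_0$.

Let $E\subset\cL$ be the abelian group of the maps $\gamma(t)=\exp(X+tv)$ with $X\in\fu$, $v\in V^\tau$ and $p=(1-c)X+v\in\Lambda$. Here $z_\gamma=\exp p$. By Lemma \ref{cox}, we have $\cL=\cL_0E$ and $\cL_0\cap E=Z^\tau$. Put
$$
 \Phi(\gamma_1,\gamma_2)=\la p_1,X_2\ra-\la X_1,v_2\ra+\tfrac12\la v_1,v_2\ra\in\R/\Z .
$$
This is well defined on $E\times E$. Indeed, adding an element $\ell$ of the coroot lattice to $X_2$ or to $X_1$ changes it by the integer $\la p_1,\ell\ra$ or $-\la c\ell,p_2\ra$. The form $\Phi$ is bi-additive with $\Phi(\gamma,\gamma)=q(z_\gamma)$, and on constant maps it is the Wall form. For $u\in Z^\tau$ we have $\Phi(\gamma,u)=\beta(z_\gamma,u)$, and hence $\Phi(u,\gamma)=-\beta(z_\gamma,u)$.

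\begin{Prop}\label{ext}
For each admissible form $\eps$ there is an extension $\widehat\cL_\eps$, unique up to isomorphism, in which the commutator of lifts of $\gamma_1,\gamma_2\in E$ is
$$
 \ee\bigl(\Phi(\gamma_1,\gamma_2)-\eps(z_{\gamma_1},z_{\gamma_2})\bigr).
$$
Every extension of $\cL$ is of this form, for a unique $\eps$.
\end{Prop}
\begin{proof}
An element $u\in Z^\tau$ acts trivially in (\ref{ad}), so its lifts $\hat u$ are central in $\widehat\cL_0$. We claim that
\begin{equation}\label{comm}
 \gamma\cdot\hat u=\ee(\beta(z_\gamma,u))\,\hat u\qquad\text{for all }\gamma\in\cL .
\end{equation}
It suffices to check this for one $\gamma$ in each component. Write $u=\exp Y$ and $z_\gamma=\exp(Y'+(1-\sigma)X)$ with $Y,Y'\in\g^\sigma$ and $X\in V\oplus\ft$, and take $\gamma(t)=\exp(X+tY')$. By (\ref{ad}), $\gamma$ sends $(Y,0)$ to $(Y,\la Y',Y\ra)$. As $\la Y',Y\ra=\beta(z_\gamma,u)$, the claim follows.

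Given an extension, write its commutator on $E$ as $\ee(\phi)$. The form $\phi$ is alternating. By (\ref{comm}), it agrees with $\Phi$ when one argument lies in $Z^\tau$. So $\Phi-\phi$ descends to an admissible form on $E/Z^\tau=\Gamma$.

Conversely, let $\eps$ be admissible. The group $E$ is the product of $V^\tau$ and a finitely generated abelian group. So the alternating form $\Phi-\eps$ is the commutator of a central extension $\widehat E$, which is unique up to isomorphism. The parts of $\widehat E$ and of $\widehat\cL_0$ over $Z^\tau$ are both abelian, hence split, and we identify them. By (\ref{comm}), the antidiagonal copy of this group is normal in $\widehat\cL_0\rtimes\widehat E$. The quotient is the required extension. Any extension with the given commutator is such a quotient. Two identifications differ by a character of $Z^\tau$, which extends to $E$, so they give isomorphic quotients.
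\end{proof}

\subsection{Positive energy representations}
Since $\g^\sigma$ is abelian, the modes $\ee(mt)X$ with $m>0$ span the positive part of a triangular decomposition of the twisted loop algebra. The irreducible unitary highest weight representations $\sH_\lambda$ of $\widehat\cL_0$, with $U(1)$ acting by scalar multiplication, are indexed by $\lambda\in V^\tau\times\cP$ (\cite{K}, \cite[chapter 9]{PS}, \cite{W}, \cite[section 8.1]{JN}). The space $\sH_\lambda$ contains a unique line killed by the positive modes, and $Y\in\g^\sigma$ acts on it by $2\pi i\la\lambda,Y\ra$. By a \emph{positive energy representation} of $\widehat\cL_\eps$ we mean a unitary representation whose restriction to $\widehat\cL_0$ is a Hilbert sum of the $\sH_\lambda$ with finite multiplicities. We apply Mackey's method, as was done in \cite{TL} for simple $G$ and $\tau=id$.

\begin{Theorem}\label{reps}
Let $G$ be compact and connected, and let $\eps$ be admissible. The isomorphism classes of irreducible branes on the twisted conjugacy classes of $G$ are in bijection with those of irreducible positive energy representations of $\widehat\cL_\eps$. A brane of rank $n$ on $\cC$ corresponds to a representation which restricts on $\widehat\cL_0$ to $n$ copies of
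$$
 \sH_\cC=\bigoplus_{\lambda\in V^\tau\times\cP,\ \exp\lambda\in\cC}\sH_\lambda .
$$
In particular, a class $\cC$ with parameter in $\cP$ is integral if and only if $\sH_\cC$ extends to a representation of some extension of $\cL$.
\end{Theorem}
\begin{proof}
By (\ref{ad}), an element $\gamma(t)=\exp(X+tv)$ of $E$ preserves the span of the positive modes. Its lifts carry highest weight vectors of weight $\lambda$ to highest weight vectors of weight $\Ad_{\exp X}\lambda-v$. By (\ref{act}), this is the action of $z_\gamma^{-1}$ on the classes of $\tG$. So the orbits of $\Gamma$ on $V^\tau\times\cP$ are the classes $\cC\subset G$ with parameter in $\cP$. The stabilizer $E_\lambda\subset E$ of $\lambda$ is the preimage of $\Gamma_\cC$, and it consists of constant maps.

The isotypic components of an irreducible positive energy representation are permuted transitively. So the representation is induced from an irreducible representation of $\widehat\cL_0\widehat E_\lambda$ on a space $\sH_\lambda\otimes\mathsf M$, with $\mathsf M$ finite dimensional. Conversely, every such representation induces an irreducible one, which determines it.

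Each $h\in E_\lambda$ is implemented on $\sH_\lambda$ by a unique unitary operator $I_h$ fixing the highest weight vector, and $I_{hh'}=I_hI_{h'}$. By Schur's lemma, a lift $\hat h$ acts as $I_h\otimes\rho(\hat h)$, where $\rho$ is an irreducible unitary representation of $\widehat E_\lambda$ on $\mathsf M$. The only constraint on $\rho$ is that the part of $\widehat E_\lambda$ over $Z^\tau$ acts by the character $\chi$ by which it acts on $\sH_\lambda$. This part is central in $\widehat E_\lambda$ by Lemma \ref{descend}. The group $\widehat E_\lambda/\ker\chi$ is a central extension of $\Gamma_\cC$ by $U(1)$, with commutator $\ee(F-\eps)$. So the possible $\rho$ are the irreducible branes on $\cC$, and $\dim\mathsf M$ is the rank. The last assertion follows from Proposition \ref{ext}.
\end{proof}

\begin{Remark}
The support and the rank of the brane attached to a representation are canonical. The bijection itself requires, for each class, an isomorphism between two central extensions of $\Gamma_\cC$. This is unique only up to a character of $\Gamma_\cC$.
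\end{Remark}

\subsection{The number of branes}
Now let $G$ be semisimple. We identify $\ft$ and its $\sigma$-stable basis with $\fu$ and $\Pi$ by an inner automorphism. Then $\sigma|_\ft$ becomes $\tau$, and $c\in W\tau$. Let $L^*$ be the dual of $L$ with respect to the level. The finite group $A=L^*/L$ contains $Z$, and $\beta$ extends to a non-degenerate pairing on $A$. The set $P=A/W$ is the set of highest weights of the untwisted affine Lie algebra at the given level. Both $Z$ and $\tau$ act on it. The modular invariant attached to $\eps$ in \cite{KS} is the matrix
$$
 M_{\mu,\nu}=\#\{z\in\Gamma~|~\nu=z\mu,\ \ \beta(z',\mu)+\eps(z',z)=0\text{ for all }z'\in\Gamma\},\qquad\mu,\nu\in P.
$$
The number of branes does not depend on the choice of $c$. So in each $\tau$-orbit of simple factors, we take all the $\alpha_i$ in one factor. For $z',z\in Z$, let $\Fix(z',z)$ be the number of $\xi\in\cP$ with $z',z\in Z_\xi$, and put
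$$
 \Theta(z',z)=\sum_{\mu\in P,\ \tau\mu=z\mu}\ee(\beta(z',\mu)).
$$

\begin{Prop}\label{recip}
We have $\Theta(z',z)=\Fix(z',z)\,\ee(-F(z',z))$, where the right side is read as zero if $\Fix(z',z)=0$.
\end{Prop}

The proof is deferred to section \ref{last}. A class with parameter in $\cP$ has $|\Gamma|/|\Gamma_\cC|$ parameters, and the number of irreducible branes on it is
$$
 |R|=\frac1{|\Gamma_\cC|}\sum_{z',z\in\Gamma_\cC}\ee\bigl(\eps(z',z)-F(z',z)\bigr).
$$
By Proposition \ref{recip}, the total number is $|\Gamma|^{-1}\sum_{z',z\in\Gamma}\ee(\eps(z',z))\,\Theta(z',z)$. Carrying out the sum over $z'$, we obtain the following result.

\begin{Theorem}\label{count}
Let $G$ be compact, connected and semisimple, and let $\eps$ be admissible at a positive level. The number of irreducible branes on the $\tau$-twisted conjugacy classes of $G$ is $\sum_{\mu\in P}M_{\mu,\tau\mu}$.
\end{Theorem}

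\subsection{Proof of Proposition \ref{recip}}\label{last}
Both sides are multiplicative over the $\tau$-orbits of simple factors, so we may assume that there is only one orbit.

First let $z=1$. By (\ref{orbits}) and Proposition \ref{spheres}, we have $\cP\cong B/W^\tau$ with $B=\pr(L^*)/\pr(L)$, and $Z$ acts by translations. The Pontryagin dual of $B$ is $\widehat B=(L^*)^\tau/L^\tau$. A generic point of $\ft^\tau$ lies in a $\tau$-stable open alcove of $W\ltimes L$, and the element carrying this alcove to the fundamental one commutes with $\tau$. Hence the $\tau$-fixed part of the fundamental alcove is a fundamental domain for $W^\tau\ltimes L^\tau$ on $\ft^\tau$. This shows that $\widehat B/W^\tau=P^\tau$. The Fourier transform turns translation by $z'$ into multiplication by $\ee(\beta(z',\cdot))$. Comparing traces on the $W^\tau$-invariant functions, we get
\begin{equation}\label{fourier}
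 \Theta(z',1)=\Fix(z',1).
\end{equation}

For general $z$, write $A$ additively. Counting the elements of each $W$-orbit gives
$$
 \Theta(z',z)=\frac1{|W|}\sum_{w\in W\tau}\ \sum_{y\in A,\ (1-w)y=z}\ee(-\beta(z',y)).
$$
The subgroup $A_w=(1-w)A$ is the annihilator of $A^w$. So the inner sum vanishes unless $z',z\in A_w$. In that case it equals $|A^w|\,\ee(-F_w(z',z))$, where $F_w(z',z)=\beta(z',y)$ for any $y$ with $(1-w)y=z$.

The form $F_w$ is bi-additive on $Z\cap A_w$, with diagonal $q$. This group contains $(1-\tau)Z$, and $F_w(z',(1-\tau)u)=\beta(z',u)$ for $u\in Z$. By Lemma \ref{cox}, we have $A^c=Z^\tau\subset A^w$, so $A_w\subset A_c$ for all $w$. It follows that $F_c-F_w$ is an alternating form on $(Z\cap A_w)/(1-\tau)Z$. By Lemma \ref{descend}, we have $Z_\xi\subset A_c$ for $\xi\in\cP$, and $F=F_c$ on $Z_\xi$. Thus both sides of the proposition vanish unless $z',z\in A_c$. For $z',z\in A_c$, we have to show that
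\begin{equation}\label{goal}
 \frac1{|W|}\sum_{w:\ z',z\in A_w}|A^w|\,\ee\bigl((F_c-F_w)(z',z)\bigr)=\Fix(z',z).
\end{equation}

Let $\Delta$ be the subgroup of $Z/(1-\tau)Z$ generated by $z'$ and $z$. It is a subquotient of the center of a simple factor, so it is cyclic or $\Z_2\times\Z_2$. An alternating form on such a group has the same value on all generating pairs. Also, $(1-\tau)Z$ preserves every class. Hence both sides of (\ref{goal}) depend only on $\Delta$. If $\Delta$ is cyclic, we may therefore take $z=1$ and apply (\ref{fourier}).

Otherwise $K=Spin(4n)^m$, and $\tau$ acts on $\ft$ as the cyclic shift. We may take $z'=z_s$ and $z=z_v$ in the first factor, as in Example \ref{spin}. The level $k$ is even, because these elements lie in $A_c$ and so pair trivially with $Z^\tau$. By that example, $F_c(z_s,z_v)=k/4$. Summing the components identifies $B$ with the group $A$ of one factor. The solutions of $\tau\mu=z_v\mu$ are the diagonal weights whose component is fixed by $z_v$. So $\Fix(z_s,z_v)$ and $\Theta(z_s,z_v)$ are the same as for $m=1$.

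Let $m=1$, and let $\mu_0,\dots,\mu_{2n}$ be the Dynkin labels of $\mu\in P$. The weight $\mu$ is fixed by $z_v$ if and only if $\mu_0=\mu_1$ and $\mu_{2n-1}=\mu_{2n}$. In that case
$$
 k=2\Bigl(\mu_{2n}+\sum_{i=1}^{2n-2}\mu_i\Bigr),\qquad
 \beta(z_s,\mu)=\frac12\Bigl(\mu_{2n}+\sum_{i=1}^{2n-2}i\,\mu_i\Bigr).
$$
Letting the level vary, we find
$$
 \sum_k\Theta(z_s,z_v)\,t^k=\frac1{(1+t^2)^n(1-t^2)^{n-1}}=\frac1{(1+t^2)(1-t^4)^{n-1}}.
$$
The weight $\mu$ is fixed by the whole center if in addition $\mu_i=\mu_{2n-i}$ for all $i$. Hence
$$
 \sum_k\Fix(z_s,z_v)\,t^k=\frac1{(1-t^2)(1-t^4)^{n-1}}.
$$
So $\Theta(z_s,z_v)=(-1)^{k/2}\Fix(z_s,z_v)$, which is the assertion. \qed

\end{document}
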